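# Persistence of Néel order in a frustrated d=3 diluted antiferromagnet: Fe$_x$Zn$_{1-x}$F$_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Néel phase of the site-diluted Ising model of Fe$_x$Zn$_{1-x}$F$_2$ is studied rigorously, thermal fluctuations included. Local mean-field simulations indicated that frustration leaves a "long tail" of staggered magnetization ending at the b.c.c. percolation threshold $x_p$. For weak frustration we prove that the tail exists at positive temperature for every $x>x_p$. It does not end there: the small ferromagnetic exchange along the $c$ axis carries the order strictly below $x_p$. For weak dilution we prove Néel order at all frustration ratios $0\le j_3\le1$ and slightly beyond, where the pure crystal has no Néel ground state. The cause is a stacking-fault energy of sixth order in $1-x$.

&nbsp;

Diluted antiferromagnets are a standard setting in which to ask how much disorder and frustration a magnetic order can bear. The best known Ising example is Fe$_x$Zn$_{1-x}$F$_2$ [1]. Its ions occupy a body-centred tetragonal lattice. A dominant antiferromagnetic exchange $J_2$ couples the two sublattices, a weak exchange $J_1$ acts along the $c$ axis, and a weak frustrating exchange $J_3$ acts in the basal plane. The fitted ratios are $j_1=J_1/J_2=-0.013$ and $j_3=J_3/J_2=0.053$ [2]. With $J_2$ alone, low-temperature order exists above the b.c.c. site percolation threshold $x_p\approx0.246$ and not below it [3]. Near $x_p$, experiments and simulations find glassy behavior, usually attributed to $J_3$ [4]. This bond invalidates the correlation inequalities behind [3]. The rigorous results on frustrated order known to us treat rare wrong bonds on an intact lattice [5], or pure crystals [6].

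Raposo, Coutinho-Filho and Montenegro [7] solved the local mean-field equations numerically for $0\le j_3\le1$. They reported that the staggered magnetization $M_S$ drops at a concentration which reaches $x=1$ before $j_3$ reaches 1, and then follows a tail that vanishes exactly at $x_p$. They left open whether the tail survives thermal fluctuations. Here we treat the same Hamiltonian without approximation in two regimes: weak frustration at all concentrations down to $x_p$ and below, and weak dilution at all frustrations. In the second regime the order is selected by the vacancies, a mechanism proposed for other magnets by Villain *et al.* and by Henley [8].

The Hamiltonian is
$$\mathcal H=\sum_{\langle uv\rangle}J_{uv}\,\mathcal E_u\mathcal E_v S_uS_v ,\tag{1}$$
where $S_u=\pm2$ and the $\mathcal E_u\in\{0,1\}$ are independent with mean $x$. We label sites by $u\in\mathbb Z^3$ with even coordinate sum. The $J_2$ bonds are $(\pm1,0,\pm1)$ and $(0,\pm1,\pm1)$, the $J_3$ bonds are $(\pm1,\pm1,0)$, and the $J_1$ bonds are $(0,0,\pm2)$. Put $a=-j_1>0$, $j=j_3$, $\sigma_u=S_u/2$ and $s_u=(-1)^{u_3}\sigma_u$. The Néel states are $s\equiv\pm1$. Call a bond *broken* if $s$ differs at its ends. With energy and temperature in units of $4J_2$,
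$$\mathcal H=2B_2+2aB_1-2jB_3+\text{const},\tag{2}$$
where $B_i$ counts the broken $J_i$ bonds between occupied sites.

We define $M_S$ as the mean of $\mathcal E_us_u$ in the thermodynamic limit, in a staggered field tending to $0^+$. By convexity of the free energy, any zero-field boundary condition gives a lower bound on it. Let $G$ be the graph of $J_1$ and $J_2$ bonds, $x_*$ its site percolation threshold, and $\theta(x)$ the density of its infinite cluster. Our results are the following.

**(I)** *One has $x_*<x_p$. For each $x_0>x_*$ there is $c>0$ with the following property. If $x\ge x_0$, $0<a\le1$, $0<T\le ca$ and $0\le j\le ca$, then with Néel boundary conditions the infinite cluster of $G$ carries a staggered magnetization of at least $\theta(x)/2$ per lattice site. If also $j\le cT$, then $M_S\ge\theta(x)/2$.*

**(II)** *For each $0<a<1/2$ there is $c>0$ such that $M_S\ge0.9$ whenever $0<\varepsilon=1-x<c$, $\;0\le j\le1+c\varepsilon^6$ and $0<T\le c\varepsilon^6$.*

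Below, $c$ and $C$ are positive constants that may change from line to line, and $[\,\cdot\,]$ around a random variable denotes its disorder average.

We begin with $x_*<x_p$. The method is that of Aizenman and Grimmett, but for site percolation its geometrical step must be checked for each lattice [9]. Keep each $J_1$ bond with probability $t$ and mark each site with probability $h\le1/2$. Let $f$ be the probability that the origin is joined to a mark. Suppose that any configuration with a pivotal site $v$ can be changed near $v$, without increasing the number of marks, so that a nearby $J_1$ bond is pivotal. Russo's formula then gives $\partial_xf\le C\partial_tf$, uniformly in $h$ and locally uniformly in $0<x,t<1$. Integrating from $(x_p+\delta,\frac14)$ to $(x_p-\delta,\frac34)$ for small $\delta$, and letting $h\to0$, gives $x_*<x_p$.

To make the change, use coordinates $(X,Y,Z)=(u_1+u_2,u_1-u_2,u_3)$. The $J_2$ steps are now $(\pm1,\pm1,\pm1)$, and "adjacent" refers to them. Let $\gamma$ be a shortest open path from the origin to a mark. It passes through $v$ and has no chords. Within distance 200 of $v$, close every site and $J_1$ bond not used in the constructions below. We may assume that both ends of $\gamma$ are farther away, since otherwise one arm can be redrawn at will in a larger window.

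Take a box extending about 100 units from $v$ in each direction, and let $p,q$ be the first and last sites of $\gamma$ in it. The *depth* of a site in a coordinate is its distance from the nearer face. Sites with three positive depths form the *core*, which is not adjacent to the outside. A pivotal $J_1$ bond is obtained in three situations, symmetric under the exchange of $p$ with $q$ and of top with bottom.

(a) The path arrives at $p$ by a $J_1$ bond. Keep $\gamma$ up to $p$ and from $v$ on, and join $p$ to $v$ through the core.

(b) The site $p$ is near the top, and $p'=p-(0,0,2)$ is not adjacent to the part of $\gamma$ up to $p$. Open $pp'$, join $p'$ to $v$ by descending through the core, and keep $\gamma$ as in (a). The condition holds if $p$ is on the top face but on no side face, or if $p'$ is a later site of $\gamma$.

(c) The arms up to $p$ and from $q$ on can be prolonged through the core without becoming adjacent. One then makes 20 steps towards mid-height, say upwards, and the other climbs past it and ends two units above its tip. This works if a coordinate plane of depth at least 3 lies strictly between $p$ and $q$, since each arm moves freely on its own side. (A horizontal plane is simply crossed by the $J_1$ bond.) If there is no such plane, $p$ and $q$ are close. Let $d\in\{\pm1\}^3$ point towards $v$, and put $\lambda_i=d_i(q_i-p_i)$. If $\max\lambda_i-\min\lambda_i\ge4$, the rays from $p$ and $q$ along $d$ are never adjacent and serve as the prolongations.

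Suppose none of these applies. Both tips lie on the boundary, so $\lambda$ has a component $\ge0$ and a component $\le0$. The tips are not adjacent, so $\lambda$ is even. After exchanging them if necessary, $q$ is obtained from $p$ by moving two units inward in a nonempty set $I$ of coordinates, in each of which $p$ has depth at most 1. Call this a *jam* of type $I$.

Type $\{Z\}$ falls under (b), as does any jam whose inner tip is on no side face. Up to symmetry there remain the types $\{X,Z\}$ and $\{X\}$, with both tips on a $Y$ face. We move one face inward until $q$ has depth 1 from it. This excludes $p$, which is replaced by a later site $\tilde p$ of $\gamma$.

- For type $\{X,Z\}$, move the top face. A new jam either has type $\{Z\}$ or has $\tilde p=p-(0,0,2)$. In the latter case (b) applies to $p$ in the old box.
- For type $\{X\}$, move the $X$ face. A new jam not yet covered would have type $\{X\}$, with $q$ midway between $p$ and $\tilde p$. Every site adjacent to $q$ is then adjacent to $p$ or $\tilde p$, so $\gamma$ has a chord. This is impossible.

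This proves $x_*<x_p$.

Next we need the large clusters of $G$ to be well connected when $x>x_*$. This is the Grimmett–Marstrand phenomenon [10]. Its general forms [11,12] are written for bond percolation, so we adapt to sites the argument of Diskin *et al.* [12]. Neighbors are now those of $G$. For a cube $Q$ of side $\ell$ we show that
$$\mathrm{Prob}(Q\text{ touches no infinite cluster})\le Ce^{-c\ell^2}.\tag{3}$$

Fix $x_*<x_1<x_2<x_3<x$ and couple these densities monotonically. Delete any finite set $O\supset Q$, and let $A$ be the set of remaining sites next to $O$. We claim that for each $\delta>0$ there is $c>0$ such that, with $n=\lfloor c\ell^2\rfloor$, the following has probability at least $(1-\delta)^n$: at density $x_2$, at least $n$ sites of $A$ lie in or next to an infinite cluster.

Write that configuration as the union of three independent parts: a configuration $\omega$ of density $x_1$, a sparse configuration $\zeta$, and a small chance of opening $z$ for each directed bond $(y,z)$. We grow a set $K$ which starts as the exterior of an arbitrarily large cube and stays joined to it. Let $\bar K$ be $K$ with its neighbors. The configuration $\omega$ will have been examined only in $\bar K$.

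Say that a ball *reaches* a set if it meets it or is joined to an open site of it. For a ball of radius $r$ in the remaining graph, and a fresh copy of $\omega$, consider two increasing events: the ball reaches $A\setminus\bar K$ without passing through $\bar K$, and the ball reaches $\bar K$. Since $\theta(x_1)>0$, their union has probability at least $1-\delta_r$, where $\delta_r\to0$. By the FKG inequality one of them has probability at least $1-\sqrt{\delta_r}$. Along a path from $A\setminus\bar K$ to $K$, the first is certain at the start and the second at the end. So some ball of radius $r+1$ on the path satisfies both bounds.

There are of order $\ell^2$ disjoint paths from $A$ to infinity. While $|A\cap\bar K|<n$, we can therefore choose $k$ disjoint such balls, none meeting a ball chosen earlier. For large $k$, one of them is likely to be entirely open in $\zeta$. Reveal its $\omega$-cluster outside $\bar K$. It reaches a new site of $A$ with probability at least $1-\sqrt{\delta_r}$. Unless the ball already meets $\bar K$, the cluster is next to at least $m$ sites of $\bar K$ with probability at least $1-\sqrt{\delta_r}(1-x_1)^{-m}$. For large $m$, one of these is likely to be opened by a bond not used before. Choosing $m$, $r$ and $k$ in this order, we attach the cluster to $K$ and gain a site of $A$ with probability at least $1-\delta$. The claim follows.

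Now suppose that at density $x$ the set $\mathcal C$ of sites in or joined to $Q$ is finite. Take for $O$ this set with its closed neighbors, so that the rest of the lattice is unbiased. By the claim and a sprinkling from $x_2$ to $x_3$, with conditional probability at least $\frac12(1-\delta)^n$ there are $c_1n$ neighbors of $\mathcal C$ touching an infinite cluster at density $x_3$. Here $c_1$ does not depend on $\delta$.

Condition instead on the infinite clusters at density $x_3$, and on what is joined to $Q$ at density $x$ while avoiding them and their neighbors. Each common neighbor of these two sets is then open at density $x$ with probability at least $x-x_3$, independently. Hence
$$\tfrac12(1-\delta)^n\,\mathrm{Prob}(\mathcal C\text{ finite})\le(1-x+x_3)^{c_1n},$$
which gives (3) for small $\delta$.

Divide the lattice into blocks of side $L$, and call an occupied site *long* if its cluster has diameter at least $L/4$. Call a block *sound* if it contains a long site, and all long sites in it and in the 26 surrounding blocks are joined within a distance of 10 blocks. A block is sound with probability tending to 1 as $L\to\infty$, uniformly in $x\ge x_0$.

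To see this we follow Benjamini and Tassion [13]. Reach density $x$ in three stages, the last two being sprinklings of density at least $\eta>0$, and put $\ell=(\ln L)^{2/3}$. By (3), after the first stage every $\ell$-cube in the cube of radius $10L$ is likely to touch a cluster that reaches its boundary.

Perform the second stage in successive shells of width $\sqrt L$, going inward, and group these clusters into classes as they merge. If two or more classes cross a shell, each passes within $C\ell$ of another class at $c\sqrt L/\ell$ separate places. It fails to merge with probability at most $\exp(-c\eta^{C\ell}\sqrt L/\ell)\le e^{-L^{1/3}}$. The number of classes is thus halved at each shell, and after $C\ln L$ shells one is left. It touches every $\ell$-cube within radius $5L$. In the third stage, explore the cluster of any site in growing cubes. After each further distance $C\ell$ it has a fresh chance $\eta^{C\ell}$ of joining this class. With probability tending to 1, all the long clusters in question do so.

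We finish (I) by a Peierls argument on blocks, in the spirit of [14]. Fix $s=1$ outside a large cube of blocks. A block $b$ is *good* if it is sound and no bond of $G$ between occupied sites within 11 blocks is broken. Its long sites then share a spin $\psi_b$, and neighboring good blocks have the same $\psi$. Put $\psi_b=1$ on the other blocks, which we call bad. A contour $\Gamma$ is a component of the bad blocks, linked at range 30. For large $L$ all contours are finite.

A short loop meets at most one contour. Hence $\psi=\prod_\Gamma\psi_\Gamma$, where $\psi_\Gamma$ changes sign exactly where $\psi$ does next to $\Gamma$, and equals 1 outside the cube. Let $W$ consist of the sites in $\Gamma$ and the clusters that meet $\Gamma$ and are not long. Replace $s$ by $\psi\psi_\Gamma$ on $W$ and by $s\psi_\Gamma$ elsewhere. This has three effects:

- Bonds with no end in $W$ keep their status.
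- Bonds of $G$ inside $W$ end up unbroken, since $\psi\psi_\Gamma$ is locally constant near $\Gamma$.
- Occupied bonds of $G$ leaving $W$ end up unbroken, since their outer end is a long site of a good block.

If at least half the blocks of $\Gamma$ are sound, $\Gamma$ contained $c|\Gamma|$ broken bonds of $G$. The energy then falls by at least $(ca-CjL^3)|\Gamma|$, while the map is at most $2^{CL^3|\Gamma|}$ to one.

Given $\delta>0$, choose $L$ so large that more than half of $\Gamma$ is unsound with probability at most $\delta^{|\Gamma|}$. For $T,j\le c(L)a$, the averaged probability of $\Gamma$ is then at most $2\delta^{|\Gamma|}$. Summing over contours, a given block is good with $\psi=1$ except with probability $C\delta$. The infinite cluster therefore contributes at least $\theta(x)-C\delta$ to the magnetization, and so do the long sites taken together. Flipping any other cluster changes the energy by at most $CjL^3$, so its spins have $|\langle s_u\rangle|\le CjL^3/T$. This proves (I). When $J_1=0$, the same argument on the b.c.c. graph, with $a$ replaced by 1, applies to every $x_0>x_p$.

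We turn to (II), and first take $j=1$. The $J_2$ and $J_3$ bonds are then the nearest-neighbor bonds of an f.c.c. lattice, and "neighbor" now refers to them. Each unit cube contains a tetrahedron $\tau$ of four sites, and
$$\mathcal H=\frac14\sum_\tau\Big(\sum_{u\in\tau}\mathcal E_u\sigma_u\Big)^2+2aB_1+\text{const}.\tag{4}$$
Give each vacancy a dummy spin. A *defect* is a tetrahedron whose four spins do not add up to zero, or a broken $J_1$ bond.

In a box free of defects, $s$ does not depend on $u_3$, and the tetrahedra force $s=f_1(u_1)+f_2(u_2)$. Since $s$ takes only two values, it depends on $u_1$ alone or on $u_2$ alone. We call such a state *layered*, and a plane across which $s$ changes a *fault*. A defect-free box-shaped shell of thickness 6 extends to a layered state inside, because its top and bottom are layered and agree along the side walls. In a layered state each $\sigma_u$ is antiparallel to eight neighbors and parallel to four. The parallel ones lie in the adjacent layers.

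Faults cost nothing in the pure crystal. Their energy comes from spins that flip near vacancies. For a finite set $F$ in a layered state, put $m_\tau=\sum_{u\in F\cap\tau}\sigma_u$ and
$$w(F)=\frac12\sum_\tau m_\tau^2=4|F|-2e_-+2e_+ ,\tag{5}$$
where $e_-$ and $e_+$ count the antiparallel and parallel neighbor pairs in $F$. Let $g_v$ be the number of antiparallel minus the number of parallel neighbors of $v$ in $F$. If $V$ is the set of vacancies, flipping an occupied set $F$ changes the first term of (4) by $\Delta(F)=2w(F)-2\sum_{v\in V}g_v$. The key fact is that
$$\Delta(F)\ge0\quad\text{if }|V|\le6,\ |F|\ge2\text{ and }F\text{ is connected}.\tag{6}$$

We first show that $|F|\ge7$ implies $w(F)\ge12$, for any finite $F$. Write $2w$ as a sum of contributions $E$ from the slabs between consecutive layers. The two layers of a slab project onto a square lattice, on which $\sigma$ forms stripes and the tetrahedra become plaquettes. Each row and column has an even number of plaquettes with odd $m_\tau$. Thus $E$ is even, and $E\ge4$ in any slab that meets $F$.

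Equality requires a rectangle, and in fact a single row of alternating spins. Neither of the two layers of $F$ then contains a neighbor pair, and their sizes differ by at most one. In an outermost slab, $E$ is the perimeter of the outer layer of $F$. Perimeters $4,6,8,10$ allow at most $1,2,4,6$ sites. Since $w$ is even, suppose that $2w\le20$, so that at most five slabs meet $F$.

- If the occupied layers are not consecutive, they form two groups of at most two sites each.
- One layer holds at most 6 sites, and four layers hold at most $1+2+2+1$.
- With two layers, an inner $E=4$ gives $|F|\le4$. Otherwise the perimeters add up to at most 14, and $|F|\ge7$ requires sizes 6 and 1.
- With three layers, $|F|\le5$ if both inner $E$ equal 4, and $|F|\le6$ if one does. Otherwise the outer layers are single sites. Then $|F|\ge7$ requires at least five sites in the middle layer, whose perimeter is at most $w$ by (5).

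In the two cases left, the large layer is a $2\times3$ rectangle, possibly without a corner. A site in an adjacent layer has $g\le1$ with respect to it, so $w\ge12$ after all.

Now add distant vacancies to make $|V|=6$, and split $V$ by the parity of the layer. A site has only four parallel neighbors. We can therefore adjust the split so that both parts $V_1,V_2$ have at least two elements and neither contains a parallel neighbor pair. Expanding the squares gives
$$\Delta(F)=w(F\cup V_1)+w(F\cup V_2)-w(V_1)-w(V_2),$$
and $w(V_1)+w(V_2)\le24$. This proves (6) for $|F|\ge5$.

For $|F|\le4$ we use three properties of the f.c.c. lattice. Two sites have at most four common neighbors. Three sites have at most two. Given one common neighbor $z$ of two sites, at most one other is not a neighbor of $z$, or at most two if the sites are themselves neighbors.

If all spins of $F$ are equal, then $w\ge10,16,22$ and $\sum g_v\le10,14,20$ for $|F|=2,3,4$. Otherwise $\sum g_v\le12$, or $\sum g_v\le14$ when the signs split as $3+1$. So we may assume $w\le10$, or $w\le12$ in the last case. By (5), each pair of equal spins in $F$ then has a common neighbor of opposite sign in $F$. For the splits $1+1$, $2+1$, $2+2$ and $3+1$, the third property bounds $\sum_v(g_v-1)_+$ by
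$$0,\qquad 1+e_+,\qquad 2+e_+,\qquad 4+e_+ .$$
One unit in the last bound allows for a vacancy next to all four sites. Each bound is at most $w-6$, which completes the proof of (6).

We can now find the largest energy gain $\Phi$ available when $|V|\le6$. For an occupied site $u$, let $k_u$ be the number of antiparallel minus the number of parallel vacant neighbors, and let $b_u$ be the number of occupied $J_1$ partners. The gain available from $u$ alone is $\phi_u=(2k_u-8-2ab_u)_+$, and we put $\phi_u=0$ at vacancies. Call $u$ *active* if $k_u\ge5$. By (6), only active sites isolated in $F$ contribute negatively to $\Delta$.

Two active sites $u,u'$ share four vacancies and have one more each, so a third cannot exist. All the vacancies are antiparallel to them, so none lies in their columns. If they are neighbors, only one can be isolated, and $\Phi=\phi_u+\phi_{u'}-(2-4a)$. If they are $J_1$ partners, $\Phi=\phi_u+\phi_{u'}+4a$. Otherwise $\Phi=\phi_u+\phi_{u'}$.

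With a single active site $u\in F$, at least two $J_1$ bonds are broken unless $F$ is one vertical run ending at a sixth vacancy in the column of $u$. Indeed, if that column contains the sixth vacancy, no other run can end on vacancies at both ends. A run longer than $\{u\}$ helps only if it is $\{u,u'\}$ with $k_{u'}=4$, and it then gains an extra $2a$. Altogether $\Phi=\sum_u\rho_u$, where
$$\rho_u=\phi_u-(1-2a)P_1+4aP_2+2aP_3 .\tag{7}$$
Each $P_i$ counts entirely vacant six-site patterns. A pattern consists of the four common neighbors of $u$ and a site $u'$, required to be antiparallel to $u$, together with two more sites:

- For $P_1$, $u'$ is a parallel neighbor, and we add one more antiparallel neighbor of each of $u,u'$.
- For $P_2$, $u'=u+(0,0,2)$, with the same addition.
- For $P_3$, $u'=u\pm(0,0,2)$, and we add one more antiparallel neighbor of $u$ and the site $2u'-u$.

We use (7) to define $\rho_u$ for arbitrary $V$. The law of $\phi_u$, and the number of patterns of the first kind, are the same in every layered state. The other patterns exist exactly when no fault lies next to $u$. There are then 16 of the second kind and 8 of the third. Therefore
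$$[\rho_u]=\text{const}+80\,a\,\varepsilon^6\,\mathbf 1(\text{no fault next to }u).\tag{8}$$

It remains to show that this small mean prevails over the fluctuations and over rare larger groups of vacancies. Put $N=1000$, and form clusters by linking vacancies at distance at most $R=30N$. With at most $N$ vacancies present, a gainful flip connected by the bonds of (1) has diameter at most $4N$. Indeed, each slab it meets adds at least 2 to $w$, while $g_v\le8$. Different clusters therefore relax independently. Define
$$X_u=Y_u(\sigma)-Y_u(\text{Néel})-C_0\chi_u,\qquad Y_u=\frac12\sum_{v\sim u}(1-\mathcal E_u)(1-\mathcal E_v)\sigma_u\sigma_v-\rho_u ,\tag{9}$$
where $\chi_u=1$ if $u$ is a vacancy in a cluster of seven or more, and $\chi_u=0$ otherwise.

Single vacancies change the energy of all layered states equally, and pairs contribute the first term of $Y_u$. So for a suitable $C_0$, the relaxed energy of such clusters in $\sigma$ exceeds that in the Néel state by at least $\sum X_u$, summed over the sites within $R'=2NR$ of a fault. The variable $X_u$ is bounded, has finite range, and vanishes unless a vacancy is within distance 4. By (8), its mean is $80a\varepsilon^6-O(\varepsilon^7)$ next to a fault and $-O(\varepsilon^7)$ elsewhere.

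Fix a layer and a pattern of faults within $R'$ of it. Then $\xi_u=X_u-[X_u]$ is a centered field on a square lattice, and we write $\xi(Q)$ for its sum over a square $Q$. Let $\ell$ be a power of 2 of order $\varepsilon^{-7}$. Call a block of side $\ell$ *typical* if two conditions hold. First, each cube of side $\varepsilon^{-1/4}$ meeting it has at most $N$ vacancies. Second, for all layers and patterns, each dyadic square of side $q\le\ell$ meeting it satisfies
$$|\xi(Q)|\le C+\varepsilon^{1/8}q .\tag{10}$$
For $q<\varepsilon^{-1/4}/10$, this follows from the first condition. For larger $q$, Bernstein's inequality bounds the probability of failure by $C\exp(-c\varepsilon^{-1/8})$, since $\xi_u$ has variance $O(\varepsilon)$. A block is thus atypical with probability at most $\varepsilon^{200}$.

Let $R_c$ be a large constant, fixed below. Set $s=1$ outside a large region with connected complement, whose boundary stays $2R_c$ away from all vacancies. For small $\varepsilon$ such regions exist and differ from cubes by a vanishing fraction of their volume. A contour $\Gamma$ is now a component, at range $R_c$, of the set of vacancies and ends of broken $J_2$ bonds, dummy spins included. As before $s=\prod s_\Gamma$, where $s_\Gamma$ has just the broken bonds of $\Gamma$.

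Let $V_\Gamma$ be the vacancies of $\Gamma$, and $V'$ those among them in typical blocks. Let $r_\Gamma$ be the Néel state with the optimal flips, at $j=1$, for each cluster of $V'$. The substitution $s\to s\,s_\Gamma r_\Gamma$ is injective. Hence $(\Gamma,s_\Gamma)$ occurs with probability at most $\exp\{-(\mathcal H(s_\Gamma)-\mathcal H(r_\Gamma))/T\}$. We show that, with disorder probability $1-O(\varepsilon^{1/4})$,
$$\mathcal H(s_\Gamma)-\mathcal H(r_\Gamma)\ge c\,\varepsilon^6|\Gamma|\tag{11}$$
for all contours with $s_\Gamma=-1$ at the origin.

Such a contour is covered by a walk of length $C|\Gamma|$ from the origin, so a lattice-animal bound applies [15]. Suppose blocks are marked with probability at most $\pi$ and a finite range of dependence. At most $(Cm)^{3k}$ lists of $k$ blocks can be visited in order within total distance $Cmk$. Except with probability $\sum_{k\ge1}(Cm^3\pi)^k$, no such list consists of $k$ independent marked blocks. Taking $k=\lceil|\Gamma|/m\rceil$, no contour then passes near more than $C|\Gamma|/m$ marked blocks.

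For single vacancies, $m=\varepsilon^{-1/4}$ gives $|V_\Gamma|\le C\varepsilon^{1/4}|\Gamma|$. For atypical blocks, $m=\varepsilon^{-30}$ shows that errors of $C\ell^3$ per block add up to at most $C\varepsilon^9|\Gamma|$. At this cost we fill the vacancies of $V_\Gamma\setminus V'$. We also omit from the sums below all squares of side $\ell$ that come within $\ell$ of an atypical block.

Let $M\ge R'$ be a large power of 2. Surround each vacancy of $V'$ by a cube of radius $20M$, and replace touching boxes by their bounding box until all are separated. By typicality no box acquires more than $N$ vacancies, so the sides stay below $CM$. We choose $R_c$ much larger than this.

The outer part of each box holds $M$ disjoint shells of thickness 6. Call the box *dirty* if every shell contains a defect of $s_\Gamma$. Otherwise, replace the spins inside a defect-free shell by its layered extension. This raises the energy by at most the relaxation gain.

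Let $D$ be the number of defects in the resulting state. There are at most $D/M$ dirty boxes, and the vacancies in the other boxes are at least $14M$ from every defect. Let $U$ be the set of sites that have a fault within $R'$ and no defect within $R'+2$. Each defect costs at least $2a$ in the filled crystal, and the vacancies of a dirty box change the energy by at most $C$. Hence
$$\mathcal H(s_\Gamma)-\mathcal H(r_\Gamma)\ge\Big(2a-\frac CM\Big)D+\sum_{u\in U}X_u-C\varepsilon^9|\Gamma| .\tag{12}$$

Each site of $U$ is within $R'$ of a site next to a fault, which is either in $U$ or near a defect. The means of the $X_u$ in (12) therefore add up to at least $c\varepsilon^6|U|-C\varepsilon^6D$. For the fluctuations we use a multiscale estimate of the kind familiar from random-field models [16]. Split $U$ into sets $A$, one for each layer and fault pattern. Their boundaries lie near defects, so $\sum_A|\partial A|\le CD$. Let $\alpha_Q$ be the fraction of a dyadic square $Q$ covered by $A$, and $Q^*$ its parent. Summing over squares of the indicated side $q$,
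$$\sum_{u\in A}\xi_u=\sum_{q=M}\sum_{u\in Q}(\mathbf 1_A(u)-\alpha_Q)\xi_u+\sum_{M\le q<\ell}(\alpha_Q-\alpha_{Q^*})\xi(Q)+\sum_{q=\ell}\alpha_Q\,\xi(Q).\tag{13}$$

We bound the three terms, summed over all $A$.

- The first involves only squares cut by $\partial A$. All vacancies near them belong to dirty boxes, so it is at most $CD/M+C\varepsilon^6M^2D$ in absolute value.
- In the second, the isoperimetric inequality in a square gives $|\alpha_Q-\alpha_{Q^*}|\le C|\partial A\cap Q^*|/q$. By (10) the total is at most $CD(M^{-1}+\varepsilon^{1/8}\ln\ell)$.
- The third is at most $C\varepsilon^7|U|$, again by (10).

None of these constants depends on $M$. Taking $M$ large and then $\varepsilon$ small, the right side of (12) is at least $c\varepsilon^6(D+|U|)-C\varepsilon^9|\Gamma|$. Every site of $\Gamma$ is a vacancy, or lies in a box, near a defect, or in $U$. So $|\Gamma|\le C(D+|U|+|V_\Gamma|)$, and (11) follows for $j=1$.

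Keep the same $r_\Gamma$ for all $j$. At $j=0$, (2) bounds the left side of (11) from below by $c|\Gamma|-C|V_\Gamma|$, so (11) holds there too. It is linear in $j$, and therefore holds for $0\le j\le1$. For $j>1$ we lose at most $C(j-1)|\Gamma|$, which is harmless if $j-1\le c\varepsilon^6$. Finally, at most $C^n$ pairs $(\Gamma,s_\Gamma)$ with $|\Gamma|=n$ reverse a given site. Its spin is thus $-1$ with averaged probability at most $C\varepsilon^{1/4}+\sum_{n\ge1}C^ne^{-c\varepsilon^6n/T}$. This proves (II).

These results show that the tail of Ref. [7] survives thermal fluctuations when the frustration is weak. Taking $x_0<x_p$ in (I), one fixed range $0\le j_3\le c|j_1|$ gives $T_N\ge c|j_1|$ on the whole interval $x_0\le x\le1$. In that range $M_S$ does not vanish at $x_p$, so the law $M_S\sim(x-x_p)^{\beta_p}$ cannot be asymptotic at these temperatures. By (II), weak dilution causes no collapse of $M_S$ as $j_3\to1$. For $j_3$ just above 1 it even creates Néel order, since the pure ground states there have a fault between every two layers.

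Our constants are not explicit, and the temperatures covered are below those simulated in [7]. The fitted ratio $j_3/|j_1|\approx4$ is not shown to satisfy (I), and the error bar on $J_1$ includes zero [2]. We therefore make no claim about the spin-glass phase of the real compound near $x_p$. Simultaneous strong dilution and strong frustration also remains open; there, simulations of the f.c.c. model point to a spin glass [17].

**References**

[1] D.P. Belanger and A.P. Young, J. Magn. Magn. Mater. 100 (1991) 272.

[2] M.T. Hutchings, B.D. Rainford and H.J. Guggenheim, J. Phys. C 3 (1970) 307.

[3] H.-O. Georgii, J. Stat. Phys. 25 (1981) 369; M. Aizenman, J.T. Chayes, L. Chayes and C.M. Newman, J. Phys. A 20 (1987) L313.

[4] D.P. Belanger and H. Yoshizawa, Phys. Rev. B 47 (1993) 5051; W.C. Barber and D.P. Belanger, Phys. Rev. B 61 (2000) 8960; P.H.R. Barbosa, E.P. Raposo and M.D. Coutinho-Filho, Phys. Rev. Lett. 91 (2003) 197207; G. Álvarez *et al.*, arXiv:1207.4428.

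[5] T. Horiguchi and T. Morita, J. Phys. A 15 (1982) L75.

[6] J. Bricmont and J. Slawny, J. Stat. Phys. 54 (1989) 89.

[7] E.P. Raposo, M.D. Coutinho-Filho and F.C. Montenegro, cond-mat/9511036.

[8] J. Villain, R. Bidaux, J.-P. Carton and R. Conte, J. Physique 41 (1980) 1263; C.L. Henley, J. Appl. Phys. 61 (1987) 3962; Phys. Rev. Lett. 62 (1989) 2056.

[9] M. Aizenman and G. Grimmett, J. Stat. Phys. 63 (1991) 817; P. Balister, B. Bollobás and O. Riordan, arXiv:1402.0834.

[10] G.R. Grimmett and J.M. Marstrand, Proc. R. Soc. London A 430 (1990) 439.

[11] D. Contreras, S. Martineau and V. Tassion, arXiv:2107.06326.

[12] S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and V. Tassion, arXiv:2603.03257.

[13] I. Benjamini and V. Tassion, Ann. Inst. H. Poincaré Probab. Stat. 53 (2017) 997; see also F. Severo, arXiv:2312.06831.

[14] A. Pisztora, Probab. Theory Relat. Fields 104 (1996) 427; M. Wouts, arXiv:0705.1630.

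[15] J.T. Cox, A. Gandolfi, P.S. Griffin and H. Kesten, Ann. Appl. Probab. 3 (1993) 1151.

[16] D.S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. 34 (1984) 863.

[17] C. Wengel, C.L. Henley and A. Zippelius, cond-mat/9509056.
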